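# KMS quantum symmetric states: the Poulsen property, factor types and flows of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Mukherjee proved that the KMS quantum symmetric states of a C\*-dynamical system $(A,\sigma)$ form a Choquet simplex. We show that its extreme points are always dense, so that for separable $A$ it is the Poulsen simplex, apart from two trivial cases. For each one-site marginal we determine exactly which factor types and which flows of weights occur among the extreme points. Every type other than type I is either absent or dense, and we identify the generic type.

## 1. Introduction

Let $A$ be a unital C\*-algebra and $\sigma$ a point-norm continuous one-parameter automorphism group. "KMS" refers to inverse temperature $-1$. Let $\mathfrak A=*_1^\infty A$ be the full unital free product, with embeddings $\iota_j:A\to\mathfrak A$. Let $\mathcal Q=\mathrm{QSS}_\sigma(A)$ be the weak\* compact convex set of quantum symmetric states [DKW] on $\mathfrak A$ that are KMS for $*_1^\infty\sigma$.

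### Previous results

Dykema and Mukherjee [DM, Theorem 6.2] proved that $\mathcal Q$, if nonempty, is a Choquet simplex and a face of the KMS simplex of $\mathfrak A$. Its extreme points are therefore its factor states.

For traces more is known. Dabrowski, Dykema and Mukherjee [DDM] proved that the extreme tracial quantum symmetric states are dense. Ioana, Spaas and Vigdorovich [ISV] determined when the whole trace simplex of a free product is the Poulsen simplex, the unique nontrivial metrizable simplex with dense extreme points [LOS]. Ueda [U2] classified the types of plain free product von Neumann algebras, which is the case of scalar amalgamation.

To my knowledge, for nontrivial $\sigma$ neither the density of the extreme points of $\mathcal Q$ nor their possible types and flows of weights had been determined.

### New results

For a KMS state $\omega$ on $A$ or $\mathfrak A$, let $M_\omega$ be its GNS von Neumann algebra. The normal extension of $\omega$ is faithful, and its modular group $\sigma^\omega$ extends the given dynamics. Put
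$$G_\omega=\{t\in\mathbb R:\sigma^\omega_t=\mathrm{id}\}.$$
This group is $\{0\}$, $T\mathbb Z$ for some $T>0$, or $\mathbb R$.

For a KMS state $\phi$ on $A$, let $\mathcal Q_\phi=\{\psi\in\mathcal Q:\psi\circ\iota_1=\phi\}$. These fibres partition $\mathcal Q$, and $G_\psi=G_\phi$ for $\psi\in\mathcal Q_\phi$. The fibre contains the free product state $*_1^\infty\phi$ and the *diagonal state* $\phi^\Delta=\phi\circ(*_1^\infty\mathrm{id}_A)$.

A property *occurs over $\phi$* if some extreme point of $\mathcal Q$ lying in $\mathcal Q_\phi$ has it. It *occurs densely over $\phi$* if such points are dense in $\mathcal Q_\phi$.

**Theorem A.** *For every $(A,\sigma)$, the extreme points of $\mathcal Q$ are dense in every fibre $\mathcal Q_\phi$. If $A$ is separable, then $\mathcal Q$ is the Poulsen simplex, with two exceptions: it is empty if $A$ has no KMS state, and it is a point if the only KMS state of $A$ is a character.*

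**Theorem B.** *Let $A$ be separable and let $\phi$ be a KMS state that is not a character.*

1. *For $\psi\in\mathcal Q_\phi\setminus\{\phi^\Delta\}$, the algebra $M_\psi$ is not injective. In particular, type I can occur only at $\phi^\Delta$.*
2. *Each other type occurs densely over $\phi$ if the condition in the table holds, and does not occur over $\phi$ otherwise.*

| Type | Condition |
|---|---|
| II$_1$ | $M_\phi$ is finite |
| II$_\infty$ | $M_\phi$ is semifinite and $G_\phi\ne\mathbb R$ |
| III$_0$ | $G_\phi\neq\mathbb R$ |
| III$_\lambda$, $0<\lambda<1$ | $G_\phi\subset\frac{2\pi}{\log\lambda}\mathbb Z$ |
| III$_1$ | $G_\phi=\{0\}$ |

3. *A dense $G_\delta$ subset of $\mathcal Q_\phi$ consists of factor states of type III$_1$, III$_{e^{-2\pi/T}}$ or II$_1$, according as $G_\phi$ is $\{0\}$, $T\mathbb Z$ or $\mathbb R$.*

Let $c(M_\omega)=M_\omega\rtimes_{\sigma^\omega}\mathbb R$ be the core, with implementing unitaries $\ell_t$ and dual action $\vartheta$. The *flow of weights* is the restriction of $\vartheta$ to the centre $\mathcal Z(c(M_\omega))$.

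A *flow* $(Z,\alpha)$ is a continuous action of $\mathbb R$ on an abelian von Neumann algebra with separable predual. It is *pmp* if it has an invariant normal state. We write $\mathrm{Eig}(\alpha)$ for the set of $t$ such that some unitary $w\in Z$ satisfies $\alpha_s(w)=e^{-ist}w$ for all $s$.

Call an ergodic flow *$\omega$-admissible* if there is a normal, unital, positive, equivariant map
$$\Phi:Z\to\mathcal Z(c(M_\omega))$$
such that each $\ell_t$ with $t\in G_\omega$ is the image of a unitary.

**Theorem C.** *Let $A$ and $\phi$ be as in Theorem B.*

1. *An ergodic flow occurs over $\phi$ as a flow of weights if and only if it is $\phi$-admissible. This forces $G_\phi\subset\mathrm{Eig}(\alpha)$.*

*Now assume $G_\phi\ne\mathbb R$, and let $(Z,\alpha)$ be ergodic with $G_\phi\subset\mathrm{Eig}(\alpha)$.*

2. *If $(Z,\alpha)$ is pmp, it occurs densely over $\phi$. If the flow of weights of $M_\phi$ is pmp, for instance if $M_\phi$ is a factor of type III$_\lambda$ with $\lambda>0$, then only pmp flows occur.*
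3. *If $M_\phi$ is semifinite, then $(Z,\alpha)$ occurs densely over $\phi$.*

**Example.** Let $A=M_3(\mathbb C)$ and $\sigma_t=\mathrm{Ad}\,\mathrm{diag}(1,e^{it},e^{i\sqrt2t})$. There is one KMS state $\phi$, and $G_\phi=\{0\}$. So $\mathcal Q$ is the Poulsen simplex, and *every* ergodic flow is the flow of weights of a dense set of its extreme points. The generic point has type III$_1$, although the points of type II$_1$ are also dense.

For admissible flows not covered by C(2) or C(3), we prove existence but make no density claim.

Conjugation by a free unitary close to $1$ is an idea from [DDM]; see also [ISV]. The main new step is to perform this perturbation over an abelian algebra that records a prescribed flow, and to force the perturbed representation to generate that algebra (Section 3).

## 2. Preliminaries

### Cores

Let $\varphi$ be a faithful normal state on $M$, with centralizer $M^\varphi$. Write $\ell_t=e^{itH}$. Then $\vartheta_s(H)=H-s$ and $c(M)^\vartheta=M$. Put
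$$L=\{\ell_t:t\in\mathbb R\}''\cong L^\infty(\mathbb R),\qquad L_G=\{\ell_t:t\in G\}''.$$
We use the following facts. For (F1)–(F4) see [T].

**(F1)** A $\sigma^\varphi$-invariant von Neumann subalgebra $N$ is called *expected*. It has a $\varphi$-preserving conditional expectation $E_N$. Moreover $c(N)=N\vee L$, and $E_N$ extends to a faithful normal expectation $E_{c(N)}$. This extension commutes with $\vartheta$ and preserves the dual weight and the canonical trace.

**(F2)** (Landstad.) Suppose a von Neumann algebra $\mathcal N$ has a continuous action $\vartheta$ and a continuous unitary group with $\vartheta_s(\ell_t)=e^{-ist}\ell_t$. Then $\mathcal N=\mathcal N^\vartheta\rtimes_{\mathrm{Ad}\,\ell}\mathbb R$, with dual action $\vartheta$.

**(F3)** The dual weight $\hat\varphi$ is a multiple of $\varphi\circ\int\vartheta_s\,ds$ and has modular group $\mathrm{Ad}\,\ell_t$. We normalize it so that
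$$\hat\varphi(F^*xF)=\int\varphi(F(s)^*xF(s))\,ds\tag{2.1}$$
for $x\in M$ and square-integrable $F\in M^\varphi\vee L=M^\varphi\otimes L^\infty(\mathbb R)$. The canonical trace is $\mathrm{Tr}=\hat\varphi(e^{-H}\,\cdot\,)$.

**(F4)** $M$ is a factor if and only if its flow of weights is ergodic. A factor is semifinite, of type III$_\lambda$, of type III$_1$ or of type III$_0$ according as this flow is translation on $\mathbb R$, translation on $\mathbb R/(\log\lambda)\mathbb Z$, trivial, or properly ergodic.

**(F5)** For a closed subgroup $\Lambda\subset\mathbb R$, the translation-invariant von Neumann subalgebras of $L^\infty(\Lambda)$ are the algebras $L^\infty(\Lambda/\Lambda_0)$, with $\Lambda_0$ a closed subgroup. In particular, $L\cap M_\omega'=L_{G_\omega}$.

**(F6)** Let $N=*_DB_j$ be a free product amalgamated over a common expected subalgebra. Then each $B_j$ is expected in $N$, and $c(N)=*_{c(D)}c(B_j)$ [U1, Theorems 2.6 and 5.1].

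**(F7)** The amalgamated free product of infinitely many copies of an inclusion $D\subset B$, with respect to a faithful normal expectation, has centre $\mathcal Z(B)\cap D$ [DM, Theorem 5.2].

We keep the letter $\varphi$ for the canonical extensions of $\varphi$ to tensor products and amalgamated free products. The range projection of $x$ is $[x]$.

### Models

A *model* $\mathfrak m=(B,D,\varphi,\theta)$ consists of a von Neumann algebra $B$ with a faithful normal state $\varphi$, an expected subalgebra $D$, and a unital $*$-homomorphism $\theta:A\to B$ satisfying $\theta\sigma_t=\sigma_t^\varphi\theta$. We always write
$$\phi=\varphi\circ\theta,\qquad P=\theta(A)''\cong M_\phi,\qquad G=G_\phi.$$

Let $N$ be the free product over $D$ of infinitely many copies of $B$, and let $\theta_j$ be $\theta$ followed by the $j$-th embedding. The state $\psi_{\mathfrak m}=\varphi\circ(*_j\theta_j)$ is quantum symmetric by [DKW, Proposition 3.1] and KMS by (F6). So $\psi_{\mathfrak m}\in\mathcal Q_\phi$. Its GNS algebra is the expected subalgebra $M=\bigvee_j\theta_j(A)''$ of $N$.

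By [DM, Theorem 4.5 and the proof of Theorem 6.2], every $\psi\in\mathcal Q$ has a *canonical model*, in which $M=N$.

By freeness, each moment $\psi_{\mathfrak m}(\iota_{j_1}(a_1)\cdots\iota_{j_n}(a_n))$ is a finite linear combination of numbers $\varphi(W)$, where $W$ is built from the $\theta(a_k)$ by multiplication and $E_D$. This *moment formula* does not depend on the model. It follows by induction on $n$, merging neighbours with equal indices and centring.

Call a model $(B^+,D^+,\varphi^+,\theta)$ an *extension* of $\mathfrak m$ if $B\subset B^+$ is expected, $\varphi^+|_B=\varphi$ and $E_{D^+}|_B=E_D$. By the moment formula, an extension defines the same state.

**Lemma 2.1.** *In every model, $E_D(M)\subset M$ and $\mathcal Z(c(M))\subset c(D)$.*

*Proof.* Let $x$ be a polynomial in $\theta_1(A),\dots,\theta_n(A)$, and let $x_k$ be obtained by adding $kn$ to all indices. The sequence $x_k-E_D(x)$ is bounded, and it is orthogonal in $L^2(N)$. Hence $x_k\to E_D(x)$ weakly. This proves the first assertion.

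Thus $D_0=M\cap D$ equals $E_D(M)$, and $M$ is the free product over $D_0$ of the copies of $D_0\vee P$. By (F6) and (F7), $\mathcal Z(c(M))\subset c(D_0)$. ∎

## 3. Perturbing to a prescribed flow

A *marking* of a model is a $\vartheta$-invariant von Neumann algebra $Z$ with
$$L_G\subset Z\subset\mathcal Z(c(B))\cap c(D),\qquad Z^\vartheta=\mathbb C.$$
Put $C=(Z\vee L)^\vartheta$. This is an abelian subalgebra of $D\cap B^\varphi$ that commutes with $B^\varphi$. By (F2), $c(C)=Z\vee L$. The marking is *tight* if
$$c(C)\cap P'=Z\qquad\text{and}\qquad C\cap P=\mathbb C.$$
Tightness implies $C\cap P'=Z^\vartheta=\mathbb C$.

**Proposition 3.1.** *Let $Z$ be a tight marking of $\mathfrak m$. Assume that $P\ne\mathbb C$ and that $C$ has separable predual. Then $\psi_{\mathfrak m}$ is a limit of factor states $\psi'\in\mathcal Q_\phi$ such that $(C,\varphi|_C)$ embeds in the centralizer of $(M_{\psi'},\psi')$ and, under the induced embedding of $c(C)$,*
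$$\mathcal Z(c(M_{\psi'}))=Z.$$

We assume these hypotheses in the next two lemmas. Put
$$V=\{a-E_C(a):a\in P\},\qquad B_1=B\otimes L^\infty[0,1].$$

**Lemma 3.2.** *There are a subset $V_0\subset V$ and a nonzero projection $q\in B\cap C'$ such that*
$$\bigvee_{v\in V_0}[pvp]=pq$$
*for every projection $p\in C\otimes L^\infty[0,1]$.*

*Proof.* Suppose first that $P^\varphi$ contains a nonscalar self-adjoint element $a$. Then $v=a-E_C(a)$ commutes with $C$, and $v\ne0$ because $C\cap P=\mathbb C$. Take $V_0=\{v\}$ and $q=[v]$.

Otherwise $P^\varphi=\mathbb C$, so $E_P(x)=\varphi(x)1$ for all $x\in B_1^\varphi$. It follows that $E_C(a)=\varphi(a)1$ for $a\in P$. Take $V_0=V$ and $q=1$.

The projection $z=p-\bigvee_{v\in V}[pvp]$ lies in $B_1^\varphi$, since $V$ is invariant under the modular group. It satisfies $zaz=\varphi(a)z$ for $a\in P$. Since $P\neq\mathbb C$ has trivial centralizer, it is infinite-dimensional. It therefore contains an infinite-dimensional abelian subalgebra, and hence an infinite $\varphi$-orthonormal sequence of self-adjoint elements $a_j$.

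We have $(a_iz)^*(a_jz)=\delta_{ij}z$, so the $a_jza_j$ are mutually orthogonal projections. Also
$$\varphi(a_jza_j)=\varphi(a_jE_P(z)a_j)=\varphi(z)$$
for every $j$. Hence $z=0$. ∎

**Lemma 3.3 (coding).** *For $0<\varepsilon<1$ there are an expected subalgebra $D_1\subset B_1$ containing $C$ and a nonzero projection $e\in C$ with these properties:*

*(a) The model $\mathfrak m_1=(B_1,D_1,\varphi,\theta)$ satisfies $\|\psi_{\mathfrak m_1}-\psi_{\mathfrak m}\|\le2\varepsilon$.*

*(b) If a von Neumann subalgebra $S\subset D_1$ contains $E_{D_1}(V)$ and satisfies $E_C(S)\subset S$, then $Ce\subset S$.*

*Proof.* Write $C=L^\infty(\Omega)$ and $f=1\otimes1_{[0,\varepsilon]}$. Let $g\in C$ satisfy $0\le g\le\varepsilon$; it will be chosen below. Let $p\le f$ be the indicator function of $\{(\omega,r):r<g(\omega)\}$. Define
$$D_1=(D\otimes L^\infty[0,1])(1-f)\ \oplus\ pB_1p\ \oplus\ (C\otimes L^\infty[0,1])(f-p).$$
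This algebra is expected and contains $C$. The projection $1-f\in D_1$ is central in $B_1$, and cutting by it gives an extension of $\mathfrak m$. So $\psi_{\mathfrak m_1}\ge(1-\varepsilon)\psi_{\mathfrak m}$, which proves (a).

For $v\in V$ we have $E_{D_1}(v)=E_D(v)(1-f)+pvp$. Put $q_0=\bigvee_{v\in V_0}[E_D(v)]$. By Lemma 3.2, any $S$ as in (b) contains $q_0(1-f)+pq$. Applying $E_C$, we see that $S$ contains
$$k=k_0+g\,E_C(q),\qquad\text{where }k_0=(1-\varepsilon)E_C(q_0).$$
Neither $k_0$ nor $q$ depends on $g$.

Choose $\delta>0$, $\gamma\geq0$ and a nonzero projection $e\in C$ with
$$E_C(q)e\ge\delta e,\qquad \gamma e\le k_0e\le(\gamma+\varepsilon\delta/2)e.$$
The interval $[\gamma+\varepsilon\delta/2,\gamma+\varepsilon\delta]$ contains uncountably many disjoint Cantor sets. One of them, say $K$, satisfies $1_K(k_0)=0$.

The algebra $Ce$ is generated by countably many projections, and $K\cong\{0,1\}^{\mathbb N}$. So $Ce$ has a self-adjoint generator $y$ whose spectrum in $Ce$ lies in $K$. Set
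$$g=(y-k_0e)\,(E_C(q)e)^{-1}\in Ce.$$
Then $0\le g\le\varepsilon$ and $k=k_0(1-e)+y$. Hence $e=1_K(k)$ and $y=ke$ belong to $S$. This proves (b). ∎

*Proof of Proposition 3.1.* Take $\mathfrak m_1$ and $e$ from Lemma 3.3. Let
$$B_2=B_1*_C(C\otimes\mathbb C^2),$$
where $\mathbb C^2$ has the uniform state. Put $w=1\otimes(1,-1)$ and $u=e^{i\eta w}$, with $0<\eta<\pi/2$. The unitary $u$ lies in the centralizer and commutes with $C$, so it commutes with $c(C)$. The same holds for $w$, so $Z$ is central in $c(B_2)$.

Let $\psi'$ be the state of the model $(B_2,D_1,\varphi,\mathrm{Ad}\,u\circ\theta)$, and let $M\subset N$ be the associated algebras. We identify $B_2$ with its first copy in $N$. Since $Z\subset c(D_1)$, it is central in $c(N)$. We have $\psi'\in\mathcal Q_\phi$, and $\psi'\to\psi_{\mathfrak m_1}$ as $\eta\to0$. It remains to show that $\mathcal Z(c(M))=Z$ and $C\subset M$.

For $a\in P$ and $v=a-E_C(a)$,
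$$uau^*=E_C(a)+\cos^2\!\eta\;v+i\sin\eta\cos\eta\,(wv-vw)+\sin^2\!\eta\;wvw.\tag{3.1}$$

*Step 1: $\mathcal Z(c(M))\subset Z$.* The projection $z=1-\bigvee_{v\in V}[E_C(vv^*)]\in C$ satisfies $zV=0=Vz$, so it commutes with $P$. By tightness it is $0$ or $1$. It is not $1$, because $P\not\subset C$. Thus
$$\bigvee_{v\in V}[E_C(vv^*)]=1.\tag{3.2}$$

Let $x\in\mathcal Z(c(M))$. By Lemma 2.1, $x\in c(D_1)\subset c(B_1)$. Put $x^\circ=x-E_{c(C)}(x)$. Using (3.1), expand $x\,uau^*-uau^*x=0$ into reduced words in
$$c(B_2)=c(B_1)*_{c(C)}c(C\otimes\mathbb C^2).$$
The only words of length four are $\sin^2\!\eta\;x^\circ wvw$ and $-\sin^2\!\eta\;wvwx^\circ$. Reduced words of different lengths, or beginning in different factors, are orthogonal. So $y=x^\circ wvw$ vanishes, and
$$0=E_{c(B_1)}(yy^*)=x^\circ E_C(vv^*)(x^\circ)^*.$$
By (3.2), $x^\circ=0$. Thus $x\in c(C)$. It commutes with $u$ and with $uPu^*$, hence with $P$. Tightness gives $x\in Z$.

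In particular $\mathcal Z(M)\subset Z^\vartheta=\mathbb C$, so $M$ is a factor.

*Step 2: $E_C(M)\subset M$.* Since $Z$ commutes with $c(M)$, Step 1 gives
$$E_{c(M)}(Z)\subset\mathcal Z(c(M))\subset Z.$$
By $L$-bimodularity, $E_{c(M)}(c(C))\subset c(C)$. Taking $\vartheta$-fixed points gives $E_M(C)\subset C$. So the orthogonal projections of $L^2(N)$ onto $L^2(M)$ and $L^2(C)$ commute, which proves the claim.

*Step 3: $Z\subset c(M)$.* By Step 2, $S=M\cap D_1$ is $E_C$-invariant. By Lemma 2.1 and (3.1), it contains
$$E_{D_1}(uau^*)=E_C(a)+\cos^2\!\eta\;E_{D_1}(v).$$
Applying $\mathrm{id}-E_C$ shows that $E_{D_1}(V)\subset S$. By Lemma 3.3, $Ce\subset M$. Hence $Ze\subset c(C)e\subset c(M)$.

For $z\in Z$, the element $z-E_{c(M)}(z)$ therefore annihilates $e$. It also commutes with $M$, so it annihilates the central support of $e$ in $M$, which is $1$. Thus $z\in c(M)$.

We conclude that $\mathcal Z(c(M))=Z$ and $C=(Z\vee L)^\vartheta\subset M$. ∎

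### Proof of Theorem A

If $\phi$ is a character, then $\mathcal Q_\phi$ consists of a single character, which is extreme.

Otherwise, let $\psi\in\mathcal Q_\phi$. By (F5), $Z=L_G$ is a tight marking of its canonical model, with $C=\mathbb C$. Proposition 3.1 gives:
$$\text{the factor states }\psi'\in\mathcal Q_\phi\text{ with }\mathcal Z(c(M_{\psi'}))=L_G\text{ are dense in }\mathcal Q_\phi.\tag{3.3}$$
In this case $\mathcal Q_\phi$ has more than one point. Indeed, at $\iota_1(a)^*\iota_2(a)$ the states $\phi^\Delta$ and $*_1^\infty\phi$ take the values $\phi(a^*a)$ and $|\phi(a)|^2$.

If all KMS states of $A$ are characters, then by convexity there is at most one. The theorem now follows from [DM, Theorem 6.2] and [LOS]. ∎

## 4. From admissible flows to tight markings

From now on $A$ is separable, all von Neumann algebras have separable predual, and $\phi$ is not a character.

**Lemma 4.1.** *If $\psi\in\mathcal Q_\phi$ and $(Z,\alpha)$ is $\psi$-admissible, then $\psi$ has a model with a marking isomorphic to $(Z,\alpha)$.*

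*Proof.* Take the canonical model. By Lemma 2.1, $Y=\mathcal Z(c(M_\psi))$ lies in $\mathcal Z(c(B))\cap c(D)$. Let $\Phi:Z\to Y$ witness admissibility, and put $\mathbb E=\mathrm{id}\otimes\int$ on $c(B)\otimes L^\infty[0,1]$.

The map $\Phi$ is given by a Markov kernel between standard measure spaces. Every such kernel is the law of a measurable function of the base point and an independent uniform variable. So there is a normal unital $*$-homomorphism
$$\rho:Z\to Y\otimes L^\infty[0,1],\qquad \mathbb E\rho=\Phi.$$
Its kernel $\{z:\Phi(z^*z)=0\}$ is $\alpha$-invariant, hence zero. If $w$ is a unitary with $\Phi(w)=\ell_t$, then $\mathbb E(|\rho(w)-\ell_t|^2)=0$. Thus $L_G\subset\rho(Z)$.

Put $\tilde B=c(B)\vee\rho(Z)$ and $\tilde D=c(D)\vee\rho(Z)$. The algebra $\rho(Z)$ is central in $\tilde B$. We claim that
$$\tilde\vartheta_s(x\rho(z))=\vartheta_s(x)\rho(\alpha_s(z))\qquad(x\in c(B),\ z\in Z)$$
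defines a continuous action on $\tilde B$ with $\mathbb E\tilde\vartheta_s=\vartheta_s\mathbb E$.

Let $\omega$ be a faithful normal state on $c(B)$. On the algebraic tensor product $c(B)\odot Z$, the automorphism $\vartheta_s\otimes\alpha_s$ pulls the state $\omega\mathbb E$ back to $\omega\vartheta_s\mathbb E$. Both states are faithful and normal on $\tilde B$, so uniqueness of the GNS construction gives $\tilde\vartheta_s$. The functionals $\chi\circ\mathbb E(\rho(z)\,\cdot\,)$, with $\chi\in c(B)_*$ and $z\in Z$, span a dense subspace of $\tilde B_*$ and have norm-continuous orbits. This proves the claim.

Let $B^+$ and $D^+$ be the fixed-point algebras of $\tilde\vartheta$ in $\tilde B$ and $\tilde D$. Let $\varphi^+=\varphi\circ\mathbb E|_{B^+}$. By (F2), $\tilde B=B^+\rtimes_{\mathrm{Ad}\,\ell}\mathbb R$. Since $\mathbb E$ is equivariant, the dual weight of $\varphi^+$ is $\hat\varphi\circ\mathbb E$.

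The modular group of this weight is $\mathrm{Ad}\,\ell_t$ on $c(B)$ and is trivial on the centre, so it equals $\mathrm{Ad}\,\ell_t$ on $\tilde B$. The modular group of a dual weight extends that of the original weight. Hence $\sigma_t^{\varphi^+}=\mathrm{Ad}\,\ell_t|_{B^+}$. It follows that $B$ and $D^+$ are expected, $c(B^+)=\tilde B$ and $c(D^+)=\tilde D$.

Finally, $Y\subset c(D)$ gives $\mathbb E(D^+)=D$. For $d\in D^+$ and $b\in B$,
$$\varphi^+(db)=\varphi(\mathbb E(d)b)=\varphi(\mathbb E(d)E_D(b))=\varphi^+(dE_D(b)).$$
So $(B^+,D^+,\varphi^+,\theta)$ is an extension of the canonical model, and $\rho(Z)$ is a marking of it. ∎

Let $\Lambda=G^\perp=\{r\in\mathbb R:e^{irt}=1\text{ for all }t\in G\}$. Let $m$ be any probability measure on $\Lambda$ equivalent to Haar measure. Given a model with marking $Z$, consider the extension
$$(B\otimes L^\infty(\Lambda,m),\ D\otimes L^\infty(\Lambda,m),\ \varphi\otimes m,\ \theta).$$
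Its core is $L^\infty(\Lambda,c(B))$. Define
$$j(z)(r)=\vartheta_r(z)\qquad(z\in Z,\ r\in\Lambda).$$

**Lemma 4.2.** *$Z^\sharp=j(Z)$ is a tight marking of this extension, isomorphic to $Z$ as a flow.*

*Proof.* The embedding $j$ is equivariant and fixes $L_G$, so $Z^\sharp$ is a marking. Put $\mathcal A=Z^\sharp\vee L$, and define an action of $\Lambda$ on the core by
$$\beta_r(F)(r')=\vartheta_r(F(r'-r)).$$
It commutes with $\vartheta$, fixes $P$ and $Z^\sharp$ pointwise, and sends $H$ to $H-r$.

Using a Borel section of $\mathbb R\to\mathbb R/\Lambda$, write $H=H_0+H_1$, where $H_0$ is a $\Lambda$-periodic function of $H$ and $H_1$ takes values in $\Lambda$. Then $H_0$ is affiliated with $L_G\subset Z^\sharp$, so $\mathcal A$ is generated by $Z^\sharp$ and $H_1$.

Write $Z^\sharp=L^\infty(X,\mu)$. The joint spectral measure $\nu$ of $Z^\sharp$ and $H_1$ on $X\times\Lambda$ is quasi-invariant under $\beta$, which translates the second variable. Therefore $\nu\sim\int\beta_r\nu\,dm(r)\sim\mu\otimes m$, and
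$$\mathcal A=L^\infty(X\times\Lambda),\qquad\mathcal A^\beta=Z^\sharp.$$
In particular $\mathcal A^\vartheta\cap P\subset(Z^\sharp)^\vartheta=\mathbb C$. This is the second tightness condition.

Let $W=\mathcal A\cap P'$. It contains $Z^\sharp$ and is invariant under $\beta$ and $\vartheta$. Disintegrate it over $X$. Almost every fibre is invariant under a countable dense subgroup of $\Lambda$, hence under $\Lambda$. By (F5), the fibres are $L^\infty(\Lambda/\Lambda_x)$ for a measurable field of closed subgroups $\Lambda_x$.

Since $\vartheta$ preserves $W$ and commutes with $\beta$, the map $x\mapsto\Lambda_x$ is invariant under the flow on $X$. By ergodicity it is almost everywhere a constant $\Lambda_0$. So $W$ is the fixed-point algebra of $\beta|_{\Lambda_0}$ in $\mathcal A$.

For $t\in\Lambda_0^\perp$ we get $\ell_t\in W\subset P'$, so $t\in G$. Hence $\Lambda_0=\Lambda$ and $W=Z^\sharp$. ∎

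Lemmas 4.1 and 4.2 and Proposition 3.1 give the following.

**Corollary 4.3.** *If $\psi\in\mathcal Q_\phi$ and $(Z,\alpha)$ is $\psi$-admissible, then $\psi$ is a limit of factor states in $\mathcal Q_\phi$ with flow of weights $(Z,\alpha)$.*

## 5. Semifinite approximation

**Proposition 5.1.** *If $M_\phi$ is semifinite (respectively finite), then the states $\psi\in\mathcal Q_\phi$ with $M_\psi$ semifinite (respectively finite) are dense in $\mathcal Q_\phi$.*

*Proof.* We cut the core by Følner projections, arranging that the marginal stays exactly $\phi$.

Take a model of a given $\psi\in\mathcal Q_\phi$. Write $\varphi|_P=\tau(e^k\,\cdot\,)$, where $\tau$ is a faithful normal semifinite trace, finite if $P$ is finite, and $k$ is self-adjoint and affiliated with $P^\varphi$.

Replace $(B,D)$ by the extension $\big((B\otimes L^\infty[0,1])*R,\ D\otimes L^\infty[0,1]\big)$, where $R$ is the hyperfinite II$_1$ factor. Then $B^\varphi$ contains the II$_1$ factor $(P^\varphi\otimes L^\infty[0,1])*R$.

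Let $e_n=1_{[-n,n]}(k)$, and choose projections $f_n\in L^\infty[0,1]\subset D$ with $\varphi(f_n)=\varphi(e_n)$. This II$_1$ factor contains unitaries $u_n$ with $u_ne_nu_n^*=f_n$ that act as the identity on $e_n\wedge f_n$. Since $\varphi(e_n)\to1$, we have $\|u_n-1\|_\varphi\to0$.

*Construction.* For $n\ge3$ define projections in $B^\varphi\vee L$ by
$$r_n=1_{[0,n^2]}(H),\qquad q_n=u_n1_{[0,n^2]}(H-k)u_n^*,\qquad p_n=f_n1_{[n,n^2-n]}(H).$$
Then $p_n\in c(D)$, $p_n\le q_n$ and $p_n\le r_n$. By (2.1),
$$\hat\varphi(q_n)=\hat\varphi(r_n)=n^2,\qquad n^{-2}\hat\varphi(p_n)\to1.\tag{5.1}$$
Put
$$B_n=q_nc(B)q_n,\qquad D_n=p_nc(D)p_n\oplus(q_n-p_n)L,$$
$$\varphi_n=n^{-2}\hat\varphi|_{B_n},\qquad\theta^{(n)}(a)=u_n\theta(a)u_n^*q_n.$$

The map $\theta^{(n)}$ is a unital $*$-homomorphism, because $e^{it(H-k)}$ commutes with $P$. The modular group of $\varphi_n$ is implemented by $\ell_tq_n\in D_n$. So these data form a model; call its state $\psi_n$. By (2.1),
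$$\varphi_n(\theta^{(n)}(a))=n^{-2}\int\varphi\big(\theta(a)1_{[0,n^2]}(s-k)\big)\,ds=\phi(a).$$
Thus $\psi_n\in\mathcal Q_\phi$.

The unitaries $\ell_tq_n\in D_n$ also implement the modular group of the free product over $D_n$ of copies of $B_n$. That algebra therefore has a faithful normal semifinite trace of total mass
$$\varphi_n(e^{-H}q_n)=n^{-2}\int e^{-s}\varphi\big(1_{[0,n^2]}(s-k)\big)\,ds\le n^{-2}\tau(1).$$
Semifiniteness and finiteness pass to expected subalgebras [To]. So $M_{\psi_n}$ is semifinite, and it is finite if $P$ is.

*Convergence.* Consider the algebra of bounded sequences in $c(B)$ whose Arveson spectra for $\mathrm{Ad}\,\ell$ lie in a common compact set. For such sequences write $y_n\sim y_n'$ if $\|y_n-y_n'\|_{\hat\varphi}=o(n)$. This relation respects products. Indeed, if $x$ has spectrum in $[-S,S]$, then
$$\|yx\|_{\hat\varphi}\le\|\sigma^{\hat\varphi}_{i/2}(x)\|\,\|y\|_{\hat\varphi}\le K_S\|x\|\,\|y\|_{\hat\varphi},$$
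with $K_S$ depending only on $S$. By (5.1) and (2.1),
$$p_n\sim q_n\sim r_n\sim u_nr_n\sim u_n^*r_n.$$

Suppose $x\in B$ has spectrum in $[-S,S]$. The right support of $xr_n-r_nx$ is dominated by the spectral projection of $H$ for the $(S+1)$-neighbourhood of $\{0,n^2\}$. The weight of that projection is bounded in $n$, so $xr_n\sim r_nx$.

Say that a sequence $y_n\in B_n$ in our algebra *represents* such an $x$ if $y_n\sim xr_n$, or equivalently $y_n\sim p_nxp_n$. The relations above give:

- $\theta^{(n)}(a)$ represents $\theta(a)$ whenever $a$ has compact $\sigma$-spectrum.
- Products of representing sequences represent products.
- If $y_n$ represents $x$, then $E_{D_n}(y_n)$ represents $E_D(x)$. This holds because $E_{D_n}$ commutes with the modular group, contracts $\|\cdot\|_{\hat\varphi}$, and sends $p_nxp_n$ to $p_nE_D(x)p_n$.
- If $y_n$ represents $x$, then $\varphi_n(y_n)\to\varphi(x)$. This follows from Cauchy–Schwarz and $\varphi_n(p_nxp_n)=(1-2/n)\varphi(f_nxf_n)$.

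By the moment formula, $\psi_n\to\psi$ on words in elements of compact spectrum. Such elements are norm dense in $A$, so $\psi_n\to\psi$. ∎

We record a normalization. Suppose that $M_\psi$ is semifinite and $G\ne\mathbb R$. Write $\psi=\tau(h\,\cdot\,)$, with $\tau$ finite if $M_\psi$ is finite. If $G=T\mathbb Z$, then $h^{iT}$ is central. Multiplying $\tau$ by a bounded invertible positive central element, we may assume $h^{iT}=1$. Then
$$z_t=h^{-it}\ell_t\tag{5.2}$$
is a central unitary group in $c(M_\psi)$, with $\vartheta_s(z_t)=e^{-ist}z_t$ and $z_t=\ell_t$ for $t\in G$. Thus $Z_h=\{z_t:t\in\mathbb R\}''$ is a copy of the translation flow. By Lemma 2.1, it is a marking of the canonical model.

## 6. Proofs of Theorems C and B

### Theorem C

(1) Let $\psi\in\mathcal Q_\phi$ be extreme. The expectation $E_{c(P)}$ maps $\mathcal Z(c(M_\psi))$ equivariantly into $\mathcal Z(c(P))$. For $t\in G$, the unitary $\ell_t$ is central in $c(M_\psi)$ and is fixed by this expectation. So the flow of weights of $M_\psi$ is $\phi$-admissible and has $G$ among its eigenvalues.

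Conversely, $M_{\phi^\Delta}=M_\phi$, so a $\phi$-admissible flow is $\phi^\Delta$-admissible. It occurs over $\phi$ by Corollary 4.3.

For (2) and (3), let $\mu$ be a faithful normal state on $Z$. We define a map $\Phi_\mu:Z\to L_G$. If $G=\{0\}$, put $\Phi_\mu=\mu$. If $G=T\mathbb Z$, choose a unitary $w$ with $\alpha_s(w)=e^{-isT}w$. Its spectral measure class is rotation invariant, so $w\mapsto\ell_T$ extends to an equivariant isomorphism $W^*(w)\cong L_G$. Let $\Phi_\mu$ be the $\mu$-preserving expectation onto $W^*(w)$, followed by this isomorphism.

(2) An invariant normal state $\mu$ is faithful by ergodicity, and for such $\mu$ the map $\Phi_\mu$ is equivariant. So $(Z,\alpha)$ is $\psi$-admissible for every $\psi\in\mathcal Q_\phi$, and Corollary 4.3 gives density. If $\mathcal Z(c(M_\phi))$ has an invariant normal state, composing it with $\Phi$ shows that every $\phi$-admissible flow is pmp.

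(3) Let $\psi\in\mathcal Q_\phi$ have $M_\psi$ semifinite. Choose a positive $\xi\in Z_h\cong L^\infty(\mathbb R)$ with $\int\vartheta_s(\xi)\,ds=1$, and put
$$\Phi(z)=\int_{\mathbb R}\vartheta_s\big(\xi\,\Phi_\mu(\alpha_{-s}(z))\big)\,ds\in Z_h.$$
This map is normal, unital, positive and equivariant. If $G=T\mathbb Z$, it sends $w^n$ to $\ell_{nT}$. So $(Z,\alpha)$ is $\psi$-admissible. Corollary 4.3 and Proposition 5.1 finish the proof. ∎

### Theorem B(1)

We use the standard Voiculescu norm estimate for sums of free elements. Take the canonical model, and represent $M_\psi=N$ on $L^2(N)$, with cyclic vector $\zeta$ and modular objects $J,\Delta$. Let $b=\theta(a)-E_D(\theta(a))$, with copies $b_j$.

Let $Q_j$ be the projection onto the reduced words beginning in the $j$-th copy of $B$. The $Q_j$ are mutually orthogonal, and $b_j=Q_jb_j+(1-Q_j)b_jQ_j$. Hence
$$\Big\|\sum_{j\le n}b_j\otimes Jb_jJ\Big\|_{\min}\le2\sqrt n\,\|b\|^2.$$

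If $N$ is injective, then it is semidiscrete, so multiplication $N\odot N'\to B(L^2(N))$ is contractive for the minimal norm [T, Chapter XV]. Evaluating at $\zeta$ gives
$$n\|\Delta^{1/4}b\zeta\|^2\le2\sqrt n\,\|b\|^2\qquad\text{for all }n.$$
So $b=0$. Thus $\theta(A)\subset D$, all the $\theta_j$ coincide, and $\psi=\phi^\Delta$. ∎

### Theorem B(2)

*Necessity.* The algebra $M_\phi$ is expected in $M_\psi$, so it inherits finiteness and semifiniteness. If $G=\mathbb R$, every $\psi\in\mathcal Q_\phi$ is a trace. The last two rows express the inclusion $G\subset\mathrm{Eig}(\alpha)$ from Theorem C(1).

*Density in type III.* Apply Theorem C(2) to the trivial flow for III$_1$, and to translation on $\mathbb R/(\log\lambda)\mathbb Z$ for III$_\lambda$. For III$_0$, use an irrational linear flow on the two-torus whose eigenvalues contain $G$.

*Density in type II.* The convex set $\mathcal Q_\phi$ has no isolated points, so removing $\phi^\Delta$ from a dense subset leaves it dense. By B(1), it suffices to prove density of the finite factor states, respectively of the infinite semifinite factor states. If $G=\mathbb R$, this is Theorem A.

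Let $G\ne\mathbb R$. By Proposition 5.1, it suffices to approximate a state $\psi$ with $M_\psi$ semifinite, and with $M_\psi$ finite in the II$_1$ case. Apply Lemma 4.2 to the marking $Z_h$ from (5.2), and then Proposition 3.1. The algebra $C$ of the tight marking contains the unitaries
$$\ell_t\,j(z_t)^*=\tilde h^{it},\qquad\text{where }\tilde h(r)=e^rh\quad(r\in\Lambda).$$

Each approximating factor $M_{\psi'}$ contains $C$, and $j(z_t)$ is central in its core. So $\tilde h^{it}$ implements its modular group, and $\psi'(\tilde h^{-1}\,\cdot\,)$ is its trace. The total mass of this trace is
$$\tau(1)\int_\Lambda e^{-r}\,dm(r).$$
Since $\Lambda\ne\{0\}$, we can choose $m$ to make the integral finite or infinite, as required. ∎

### Theorem B(3)

Let $\mathcal G=\{\psi\in\mathcal Q_\phi:\mathcal Z(c(M_\psi))\subset L\}$. By (F5), its elements have flow of weights $L_G$. After removing $\phi^\Delta$, they are therefore factor states of the stated type. By (3.3), $\mathcal G$ is dense. It remains to show that it is a $G_\delta$.

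The C\*-crossed product $\mathfrak C=\mathfrak A\rtimes\mathbb R$ contains $C_0(\mathbb R)$ as the functions of $H$, and it maps onto a weakly dense subalgebra of each $c(M_\psi)$. Let $\mathfrak C_0$ consist of the $x\in\mathfrak C$ with $fx=x=xf$ for some $f\in C_c(\mathbb R)_+$. This is a $*$-subalgebra that is closed under $x\mapsto|x|$.

For $f\in C_c(\mathbb R)_+$, the positive functional $x\mapsto\mathrm{Tr}_\psi(fxf)$ has norm independent of $\psi$. Its value at $ag$, for $a\in\mathfrak A$ and $g\in C_0(\mathbb R)$, is $\psi(a)\int f^2g\,e^{-s}ds$. So it depends weak\* continuously on $\psi$. Consequently $\psi\mapsto\|x\|_{1,\psi}=\mathrm{Tr}_\psi(|x|)$ is continuous for each $x\in\mathfrak C_0$.

It follows that the function
$$d_{a,f}(\psi)=\inf\big\{\|faf-\psi(a)f^2-y\|_{1,\psi}\ :\ y\text{ a sum of commutators in }\mathfrak C_0\big\}$$
is upper semicontinuous. Its zero set is therefore a $G_\delta$.

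The algebra $\mathfrak C_0$ is weakly dense in $c(M_\psi)$ and norm dense in $L^1(c(M_\psi))$. So the annihilator of its commutators is $\mathcal Z(c(M_\psi))$. Also $E_L(faf)=\psi(a)f^2$, where $E_L=E_{c(\mathbb C)}$. By Hahn–Banach, $d_{a,f}(\psi)=0$ if and only if
$$\mathrm{Tr}_\psi\big((z-E_L(z))\,faf\big)=0\qquad\text{for all }z\in\mathcal Z(c(M_\psi)).$$

The element $z-E_L(z)$ commutes with $L$, and the elements $af^2$ span a dense subspace of $L^1(c(M_\psi))$. So this condition holds for all $a$ and $f$ exactly when $\psi\in\mathcal G$. By separability, countably many pairs $(a,f)$ suffice. Hence $\mathcal G$ is a $G_\delta$. ∎
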